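# Homogenization of nonconvex integrals with convex growth: the coercivity exponent $d-1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove periodic and stochastic homogenization for nonconvex, vectorial, possibly infinite-valued integrands that are comparable to a convex function $V$. In this generality the known results require coercivity of order $p>d$. We show that $p\ge d-1$ suffices (with superlinear growth if $d=2$) when $V$ does not depend on the space variable. When it does, $p>d-1$ suffices, and this is optimal: for every $d\ge3$ we construct a finite, convex, periodic, $(d-1)$-coercive integrand none of whose $\Gamma$-limits is an integral functional. The endpoint result rests on a Lipschitz truncation adapted to arbitrary convex energies.

## 1. Introduction

Let $d\ge2$, $m\ge1$ and $\mathbb M=\mathbb R^{m\times d}$. We study the functionals $\int_\Omega W(x/\varepsilon,\nabla u)\,dx$ when
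$$c|\xi|^p-C\le V(x,\xi)\le W(x,\xi)\le C(1+V(x,\xi)),$$
where $V$ is convex in $\xi$ and may take the value $+\infty$.

### Previous results

- Müller [M1] treated finite convex periodic integrands with $p>d$.
- Anza Hafsa and Mandallena [AM] treated nonconvex periodic $W$ with $V$ independent of $x$. They assume $p>d$, that $W$ is radially uniformly upper semicontinuous (ru-usc), and either that $\Omega$ is strongly star-shaped or that the boundary values vanish.
- Duerinckx and Gloria [DG] extended this to random $W$, to $x$-dependent $V$ and to Lipschitz domains, still for ru-usc $W$ and $p>d$.
- Ruf and Schäffner [RS] reached $p>d-1$ for *convex, finite-valued* $W$.

Smaller exponents are known under additional structure. Examples are polynomial upper bounds [JKO], convexity together with stability under componentwise truncation [RS], and radial doubling bounds $V(x,|\xi|)$ [APS]. To my knowledge, $p>d$ is the best known condition for nonconvex integrands with general convex growth, and the optimality of $d-1$ was not known even in the convex case.

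### Setting

Cubes are open and parallel to the axes, and $Y=(-\frac12,\frac12)^d$. We write $\ell_\xi(x)=\xi x$, and $(f)_{y,r}$ for the mean of $f$ over $B_r(y)$.

Let $(\Sigma,\mathcal F,\mathbb P)$ be a complete probability space with a jointly measurable, measure-preserving, ergodic action $(\tau_x)_{x\in\mathbb R^d}$. Let $V,W:\Sigma\times\mathbb M\to[0,\infty]$ be jointly measurable, with $V(\omega,\cdot)$ convex and lower semicontinuous (lsc). We assume that, for some $r_0,\beta>0$ and $1\le a\in L^1(\Sigma)$,
$$V(\omega,\xi)\le a(\omega)\ \text{ if }|\xi|\le r_0,\qquad V\le W,\qquad W\le\beta(a+V)\ \text{ on }\operatorname{int}\operatorname{dom}V(\omega,\cdot).\tag{H}$$
We consider two cases, in which $c>0$ is a constant.

**Case (A).** The function $a$ is constant, $V=G(\xi)$ is independent of $\omega$, $G(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$, and
$$G(\xi)\ge c|\xi|^{d-1}-1/c.\tag{1.1}$$
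Moreover, for every $R$ and a.e. $\omega$,
$$\Delta_R(\omega,t):=\sup_{G(\xi)\le R}\big(W(\omega,t\xi)-W(\omega,\xi)\big)^+\to0\quad\text{as }t\uparrow1.\tag{1.2}$$

**Case (B).** We have $V(\omega,\xi)\ge c|\xi|^p-1/c$ for some $p>d-1$. Moreover $W$ is ru-usc: there are numbers $\Delta(t)\ge0$, tending to $0$ as $t\uparrow1$, with
$$W(\omega,t\xi)\le W(\omega,\xi)+\Delta(t)\big(a(\omega)+W(\omega,\xi)\big).\tag{1.3}$$

In case (A) put $\bar V=G$ and $\Phi_\zeta=0$. In case (B), let $L^p_{\rm pot}$ be the space of mean-zero $\Phi\in L^p(\Sigma;\mathbb M)$ for which $x\mapsto\Phi(\tau_x\omega)$ is almost surely a gradient. Put
$$\bar V(\zeta)=\min_{\Phi\in L^p_{\rm pot}}\mathbb E\,V(\cdot,\zeta+\Phi),\tag{1.4}$$
and fix a minimizer $\Phi_\zeta$, which exists by the direct method.

In both cases $\bar V$ is convex and lsc, satisfies the same lower bound as $V$, and is at most $\mathbb Ea$ on $\{|\zeta|\le r_0\}$. Let $D=\operatorname{int}\operatorname{dom}\bar V$. For $\zeta\in D$ and $0<t<1$ set
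$$m_t(\zeta)=\inf_{k\in\mathbb N}\frac1{k^d}\,\mathbb E\inf_{\psi\in W^{1,1}_0(kY)}\int_{kY}W\big(\tau_x\omega,\,t\zeta+t\Phi_\zeta(\tau_x\omega)+\nabla\psi\big)\,dx.$$
In case (A), $m_t(\zeta)=\mathcal HW(t\zeta)$, where $\mathcal HW$ is the usual multi-cell formula with affine boundary values.

Finally, let $I_\varepsilon(u)=\int_\Omega W(\tau_{x/\varepsilon}\omega,\nabla u)\,dx$. All functionals are extended by $+\infty$ from $W^{1,1}(\Omega;\mathbb R^m)$ to $L^1(\Omega;\mathbb R^m)$.

### Results

**Theorem 1.** *Assume (H) and either (A) or (B). Almost surely, for every bounded Lipschitz open set $\Omega$, the functionals $I_\varepsilon$ $\Gamma$-converge in $L^1$ to $\int_\Omega W_{\rm hom}(\nabla u)\,dx$, where*
$$W_{\rm hom}(\xi)=\lim_{t\uparrow1}m_t(t\xi)\ \text{ if }\bar V(\xi)<\infty,\qquad W_{\rm hom}(\xi)=\infty\ \text{ otherwise}.$$
*In case (A), $W_{\rm hom}(\xi)=\lim_{t\uparrow1}\mathcal HW(t\xi)$ for all $\xi$. Furthermore:*

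1. *The same holds for the functionals restricted to $W_0^{1,1}(\Omega;\mathbb R^m)$.*
2. *In the periodic case, $\Sigma=\mathbb R^d/\mathbb Z^d$, the conclusion holds for every $\omega$.*
3. *In case (A), condition (1.1) may be replaced by*
$$G(\xi E)\le C(1+G(\xi))\quad\text{for all }\xi\in\mathbb M\text{ and all }E\in\mathbb R^{d\times d}\text{ with }|E|\le c.\tag{1.5}$$

**Theorem 2.** *Let $m=d\ge3$ and $\Omega=(-1,1)\times(0,1)^{d-1}$. There is a Borel integrand $V(x,\xi)$, $1$-periodic in $x$ and convex in $\xi$, with*
$$|\xi|^{d-1}\le V(x,\xi)\le C\exp(\exp|\xi|^2),$$
*such that along no sequence $\varepsilon\to0$ do the functionals $\int_\Omega V(x/\varepsilon,\nabla u)\,dx$ $\Gamma$-converge in $L^1$ to a functional $\int_\Omega f(x,u,\nabla u)\,dx$ with $f\ge0$.*

**Comparison with [AM].** Case (A) contains the setting of [AM] for every $p>1$ with $p\ge d-1$. To see this, take for $G$ a multiple of the lsc envelope of their convex bound. Their ru-usc condition implies (1.2), because by (2.1) below only matrices with $W(\omega,\xi)\le\beta(2a+R)$ contribute to $\Delta_R$. The limit density is the one in [AM, Remark 2.3], and Rellich's theorem gives $\Gamma$-convergence in $L^p$.

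Thus every $p>1$ is allowed in the plane, and quadratic coercivity is allowed in dimension three. Condition (1.2) is also weaker than ru-usc: it holds whenever $W(\omega,\cdot)$ is continuous on $\operatorname{dom}G$.

Condition (1.5) holds if $G(\xi P)=G(\xi)$ for all signed permutation matrices $P$, since their convex hull is a neighbourhood of $0$. For such $G$, superlinear growth suffices in every dimension.

**Comparison with [DG] and [RS].** Case (B) lowers the exponent of [DG] from $p>d$ to $p>d-1$. It also removes convexity and finiteness from the $p>d-1$ result of [RS]. The integrand of Theorem 2 satisfies (H) and (B) with $W=V$, except that $p=d-1$. Hence the exponent in (B), and in [RS], is optimal.

I do not know whether (1.1) is optimal for a general $x$-independent $G$.

**Sources of ideas.** Radial scaling comes from [AM], the use of convex correctors as boundary data from [DG], and the blow-up method from [FM]. Cut-off functions that vary only on good slices are used in [RS, KRS], which credit Briane–Casado-Díaz and Bella–Schäffner. Section 3 combines maximal-function truncation [AF, FMP] with mollification at a variable radius, which Müller [M2] used for compact convex constraints. Its new ingredient is the choice of the radius as the arrival time of a front. Theorem 2 is inspired by De Giorgi's unbounded solutions of elliptic systems, and by the nonlocal effects of fibres with $\varepsilon$-dependent contrast (Fenchenko–Khruslov, Bellieud–Bouchitté).

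## 2. Preliminaries

### Convexity

If $0<t<1$, $|e|<(1-t)r_0$, and $\lambda_i$ are convex weights, then
$$W\Big(\omega,\ t\Big(\sum_i\lambda_i\xi_i+e\Big)\Big)\le\beta\Big(2a(\omega)+\sum_i\lambda_iV(\omega,\xi_i)\Big).\tag{2.1}$$
Indeed, the matrix on the left is $t\sum\lambda_i\xi_i+(1-t)e'$ with $|e'|<r_0$. If the right side is finite, this matrix lies in the interior of $\operatorname{dom}V(\omega,\cdot)$, and (H) applies. We also use $V(\omega,t\xi)\le a(\omega)+V(\omega,\xi)$.

### Ergodic facts

Fix a countable dense set $D_0\subset D$ and a sequence $\mathcal T\subset(0,1)$ increasing to $1$. A subscript $\varepsilon$ on $W,V,a$ means evaluation at $\tau_{x/\varepsilon}\omega$. Almost surely, the following hold for all $\zeta\in D_0$, $t\in\mathcal T$ and $R\in\mathbb N$.

**(E1)** There are maps $w^\zeta_\varepsilon\to\ell_\zeta$ in $L^1_{\rm loc}$ with $\nabla w_\varepsilon^\zeta=\zeta+\Phi_\zeta(\tau_{x/\varepsilon}\omega)$. Locally weakly-$*$ as measures,
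$$a_\varepsilon\rightharpoonup\mathbb Ea,\qquad V_\varepsilon(\nabla w_\varepsilon^\zeta)\rightharpoonup\bar V(\zeta).$$
In case (A), $w_\varepsilon^\zeta=\ell_\zeta$ and also $\Delta_R(\tau_{x/\varepsilon}\omega,t^2)\rightharpoonup\mathbb E\Delta_R(\cdot,t^2)$.

**(E2)** For every cube $Q$,
$$\inf\Big\{\int_QW_\varepsilon(\nabla v):v\in tw_\varepsilon^\zeta+W^{1,1}_0(Q)\Big\}\to|Q|\,m_t(\zeta).$$

**(E3)** If $O$ is bounded and open, $u_\varepsilon,u\in W^{1,1}(O)$ and $u_\varepsilon\to u$ in $L^1(O)$, then
$$\liminf\int_OV_\varepsilon(\nabla u_\varepsilon)\ge\int_O\bar V(\nabla u).$$

Property (E1) follows from the ergodic theorem and Rellich's theorem.

For (E2) we use the subadditive ergodic theorem [AK] in its usual form (see [DG, §4]). It states that if $\mu(\omega,O)$ is measurable, stationary and subadditive, and $0\le\mu(\omega,O)\le\int_Og(\tau_x\omega)dx$ with $g\in L^1(\Sigma)$, then almost surely
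$$\frac{\mu(\omega,Q/\varepsilon)}{|Q/\varepsilon|}\to\inf_kk^{-d}\,\mathbb E\mu(\cdot,kY)\quad\text{for all cubes }Q.$$
Here (2.1) gives $g=\beta(2a+V(\cdot,\zeta+\Phi_\zeta))$. The infima, and the suprema $\Delta_R$, are measurable by the measurable projection theorem.

In case (A), (E3) is the lower semicontinuity of convex integrals. In case (B), $V$ is the increasing limit of
$$V_k=\max\Big\{(c|\xi|^p-1/c)^+,\ 1_{\{a\le k\}}\inf_\zeta\big(V(\omega,\zeta)+k|\xi-\zeta|\big)\Big\}.$$
These convex integrands have standard $p$-growth, so they homogenize to the densities $\bar V_k$ given by (1.4) [JKO, Ch. 15]. If $\sup_k\bar V_k(\xi)<\infty$, a weak cluster point $\Phi$ of the corresponding minimizers satisfies $\mathbb EV_j(\cdot,\xi+\Phi)\le\sup_k\bar V_k(\xi)$ for every $j$. Hence $\bar V_k\uparrow\bar V$, and (E3) follows by monotone convergence.

Replacing $\omega$ by $\tau_y\omega$ translates everything by $\varepsilon y$. This preserves (E1). It preserves (E3), by exhausting $O$ with compactly contained subsets. It preserves (E2), by comparison with slightly smaller and larger cubes. On the torus, (E1)–(E3) therefore hold for every $\omega$. The rest of the proof uses only these properties of $\omega$, which gives assertion 2 of Theorem 1.

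From now on we fix such an $\omega$ and an arbitrary sequence $\varepsilon\to0$.

### Good slices

**Lemma 3.** *Let $Q=J^d$ be a cube centred at $0$, and let $z_n\ge0$ be measurable on $Q$. Suppose that for each $i$ we have $z_n(x)\le b_n^i(x_i)$ a.e., where $0\le b_n^i\to0$ in $L^1(J)$. Then there are $1$-Lipschitz maps $\Theta_n:Q\to Q$ with*
$$\Theta_n\to\mathrm{id}\ \text{ uniformly},\qquad\|z_n\nabla\Theta_n\|_{L^\infty}\to0.$$
*They are $C^1$ if the $b_n^i$ are continuous. The hypothesis holds if $z_n$ is bounded in $W^{1,p}(Q)$ for some $p>d-1$ and $z_n\to0$ in $L^1(Q)$.*

*Proof.* Put $\gamma_n=(1/n+\sum_i\|b_n^i\|_{L^1})^{1/2}$ and
$$\Theta_n^i(x)=\int_0^{x_i}\big(1-b_n^i(s)/\gamma_n\big)^+ds.$$
Then $|\Theta_n^i(x)-x_i|\le\gamma_n$, and $z_n\le\gamma_n$ almost everywhere on $\{\nabla\Theta_n\ne0\}$.

For the last assertion, the embedding $W^{1,p}(J^{d-1})\subset L^\infty(J^{d-1})$ is compact. So on slices $\|z\|_\infty\le\gamma\|\nabla z\|_p+C_\gamma\|z\|_1$ for every $\gamma>0$. Let $b_n^i(s)$ be the essential supremum of $z_n$ on $\{x_i=s\}$, integrate in $s$, and let first $n\to\infty$ and then $\gamma\to0$. ∎

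## 3. A Lipschitz truncation for convex energies

The embedding used in Lemma 3 fails for $p=d-1\ge2$. The following result replaces it in case (A).

**Theorem 4.** *Let $G:\mathbb M\to[0,\infty]$ be convex, lsc and superlinear. Assume (1.1) and $G\le a$ on $\{|\xi|\le r_0\}$. Let $u_n\in W^{1,1}(Y)$ satisfy $u_n\to\ell_\xi$ in $L^1(Y)$ and $\sup_n\int_YG(\nabla u_n)<\infty$.*

*Then there are a subsequence and numbers $T(R)$, tending to $0$ as $R\to\infty$, with the following property. For every $t\in(0,1)$, $R\ge1$ and cube $Y'\Subset Y$, there are equi-Lipschitz maps $v_n\to\ell_\xi$ uniformly on $Y'$, and sets $E_n\subset Y'$, such that*
$$\nabla v_n=\nabla u_n\ \text{ and }\ G(\nabla u_n)\le R\quad\text{a.e. on }E_n,$$
$$\limsup_n\int_{Y'\setminus E_n}\big(1+G(t\nabla v_n)\big)\le T(R).$$

We will take $v_n(y)=(u_n)_{y,\rho(y)}$. Its gradient is an average of $\nabla u_n$ plus an error of size at most $|\nabla\rho|\,(|\nabla u_n|)_{y,\rho}$. Since $G$ may be infinite, this error must be uniformly small. The next lemma provides a suitable radius. We write $\mathcal M$ for the centred Hardy–Littlewood maximal operator.

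**Lemma 5.** *Let $0\le f\le g\in L^1(\mathbb R^d)$, $0<\delta\le\frac12$ and $K\ge1$. Put*
$$L=8K/\delta,\qquad\Lambda=(L+1)^dK,\qquad\eta=2^{-d-3}(\delta/8)^{d-1},$$
$$H=f\min\{f,\Lambda\}^{d-2}1_{\{f>K\}},\qquad F=\{\mathcal Mg\le K\}\cap\{\mathcal MH\le\eta\}.$$
*There is a $\delta$-Lipschitz function $\rho\ge0$ with $\{\rho=0\}=F$ such that*
$$(g)_{y,r}\le\Lambda\quad\text{whenever }r\ge\rho(y)\text{ and }r>0,\tag{3.1}$$
$$|\nabla\rho(y)|\,(f)_{y,\rho(y)}\le\delta\quad\text{for a.e. }y\notin F.\tag{3.2}$$

*Proof.* The set $F$ is closed and its complement has finite measure. Define a continuous speed on $\mathbb R^d\times(0,\infty)$ by
$$\sigma(y,r)=\delta^{-1}\big(1+\min\{\Lambda,(f)_{y,r}\}\big).$$
Let $b=(H)_{y,r}$. Splitting $f$ at the levels $K$ and $\Lambda$ gives
$$(f)_{y,r}\le K+b^{1/(d-1)}+\Lambda^{2-d}b.$$
If $b\le\Lambda^{d-1}$, the last term is at most $b^{1/(d-1)}$. Otherwise $\Lambda\le b^{1/(d-1)}$. In both cases
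$$\sigma(y,r)\le\frac2\delta\Big(K+(H)_{y,r}^{1/(d-1)}\Big).\tag{3.3}$$

Call a Lipschitz curve $\gamma:[0,S]\to\mathbb R^d$ *admissible* if $\gamma(0)\in F$ and $|\gamma'(s)|\le\sigma(\gamma(s),s)$ for a.e. $s$.

*Claim: every admissible curve satisfies $|\gamma(s)-\gamma(0)|\le Ls$.*

Put $x=\gamma(0)$, $\varrho(s)=|\gamma(s)-x|$ and $q=\sup_{s>0}\varrho(s)/s$. The number $q$ is finite because $\sigma$ is bounded. Suppose $q>L$; in particular $q>4$.

Choose $r>0$ with $\varrho(r)\ge3qr/4$. Since $\varrho(r/2)\le qr/2$, the function $\varrho$ crosses the interval $I=[qr/2,3qr/4]$ during the time interval $[r/2,r]$. For $z\in I$ let
$$S_z=\{y:\big||y-x|-z\big|<r\}\subset B_{qr}(x),$$
$$b_*(z)=\frac{2^d}{|B_r|}\int_{S_z}H,\qquad\sigma_*(z)=\frac2\delta\big(K+b_*(z)^{1/(d-1)}\big).$$
If $s\in[r/2,r]$ and $\varrho(s)=z\in I$, then $B_s(\gamma(s))\subset S_z$. By (3.3), $|\varrho'(s)|\le\sigma_*(\varrho(s))$ for almost every such $s$. Therefore $\int_Idz/\sigma_*(z)\le r/2$, and the Cauchy–Schwarz inequality gives
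$$\frac1{|I|}\int_I\sigma_*\ge\frac{2|I|}r=\frac q2.$$

On the other hand, each point belongs to $S_z$ for a set of $z$ of length at most $2r$. Since $\mathcal MH(x)\le\eta$,
$$\frac1{|I|}\int_Ib_*\le\frac4{qr}\cdot\frac{2^d}{|B_r|}\cdot2r\cdot\eta\,q^d|B_r|=\Big(\frac{\delta q}8\Big)^{d-1}.$$
Jensen's inequality now gives $|I|^{-1}\int_I\sigma_*\le2K/\delta+q/4$. Hence $q\le8K/\delta=L$, a contradiction. This proves the claim.

Define
$$\rho(y)=\inf\{S\ge0:\ \text{some admissible curve has }\gamma(S)=y\}.$$
An admissible curve can always be prolonged at speed $1/\delta$, so $\rho$ is finite and $\delta$-Lipschitz. It vanishes on $F$, and the claim gives $\operatorname{dist}(y,F)\le L\rho(y)$. Thus $\{\rho=0\}=F$. If $r\ge\rho(y)$, then $B_r(y)\subset B_{(L+1)r}(x)$ for some $x\in F$, which proves (3.1).

Finally, let $y\notin F$ and $0<\sigma'<\sigma(y,\rho(y))$. By continuity of $\sigma$, almost optimal curves ending at $y$ can be prolonged at speed $\sigma'$ to any $y'$ near $y$. So $\rho(y')\le\rho(y)+|y'-y|/\sigma'$. At points of differentiability this yields $|\nabla\rho(y)|\le1/\sigma(y,\rho(y))$. By (3.1) we have $(f)_{y,\rho(y)}\le\Lambda$, and (3.2) follows. ∎

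*Proof of Theorem 4.* Put
$$f_n=|\nabla u_n|1_Y,\qquad g_n=\big(1+|\nabla u_n|^{d-1}+G(\nabla u_n)\big)1_Y.$$
Then $f_n\le g_n$, and $g_n$ is bounded in $L^1$. By superlinearity there are numbers $\vartheta(M)$, tending to $0$ as $M\to\infty$, with $f_n\le\vartheta(M)g_n$ on $\{g_n>M\}$.

Along a subsequence, the distributions of $g_n|_Y$ converge weakly to a probability measure $\nu$ with finite first moment. Let $T_0(R)=\int_{[R,\infty)}z\,d\nu(z)$. Then $T_0(R)\to0$, and
$$\limsup_n\int_{\{R\le g_n\le M\}}g_n\le T_0(R)\quad\text{for every }M<\infty.\tag{3.4}$$

*Choice of parameters.* Fix $t,R,Y'$. Choose $\delta\le\frac12$ with $2\delta<(1-t)r_0$ and $\delta\sqrt d<\operatorname{dist}(Y',\partial Y)$. For $K\ge1$, Lemma 5 provides $H_n,F_n,\rho_n$. For every $M$,
$$\int H_n\le\int_{\{K\le g_n\le M\}}g_n+\Lambda^{d-2}\vartheta(M)\int g_n.$$
Letting $n\to\infty$ and then $M\to\infty$ gives $\limsup_n\int H_n\le T_0(K)$. By the weak $(1,1)$ inequality,
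$$\limsup_n|F_n^c|\le C/K+CT_0(K)/\eta.$$
Since $\eta$ does not depend on $K$, we can fix $K$ so that $|F_n^c|<R^{-2}$ for large $n$. Then $F_n$ meets $Y$, so $\rho_n\le\delta\sqrt d$ on $Y$. Lastly, fix $M$ with $\vartheta(M)\Lambda\le\delta$.

*Construction.* For $|z|<1$, the map $X_z(y)=y+\rho_n(y)z$ is a bi-Lipschitz bijection of $\mathbb R^d$ with Jacobian $1+z\cdot\nabla\rho_n\ge\frac12$. It fixes $F_n$ pointwise, and so maps $F_n^c$ onto itself. On $Y'$ define
$$v_n(y)=\frac1{|B_1|}\int_{B_1}u_n(X_z(y))\,dz.$$
The chain rule gives
$$\nabla v_n(y)=\frac1{|B_1|}\int_{B_1}\nabla u_n(X_z(y))\,\big(\mathrm{Id}+z\otimes\nabla\rho_n(y)\big)\,dz.\tag{3.5}$$
Almost everywhere on $Y'\cap F_n$ we have $\nabla v_n=\nabla u_n$ and $g_n\le K$. Almost everywhere on $Y'\setminus F_n$, (3.1), (3.2) and the choice of $M$ give
$$\nabla v_n(y)=\big(1_{\{g_n\le M\}}\nabla u_n\big)_{y,\rho_n(y)}+e,\qquad|e|\le2\delta.$$
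In particular $|\nabla v_n|\le\Lambda+1$ on $Y'$. By convexity and Jensen's inequality,
$$G(t\nabla v_n(y))\le a+\big(1_{\{g_n\le M\}}g_n\big)_{y,\rho_n(y)}\quad\text{a.e. on }Y'\setminus F_n.\tag{3.6}$$

*Energy.* Integrating (3.6) and changing variables by $X_z$, we obtain
$$\begin{aligned}\int_{Y'\setminus F_n}\big(1+G(t\nabla v_n)\big)&\le(1+a)|F_n^c|+2\int_{F_n^c}1_{\{g_n\le M\}}g_n\\&\le\frac{1+a+2R}{R^2}+2\int_{\{R\le g_n\le M\}}g_n.\end{aligned}$$
Let $E_n=Y'\cap F_n\cap\{g_n\le R\}$. On $(Y'\cap F_n)\setminus E_n$ we have $R<g_n\le K$ and $1+G(t\nabla v_n)\le(1+a)g_n$. By (3.4), the energy estimate holds with
$$T(R)=(3+a)\big(R^{-1}+T_0(R)\big).$$

*Uniform convergence.* By (3.1), the map $s\mapsto(u_n)_{y,s}$ is $\Lambda$-Lipschitz for $\rho_n(y)<s<\operatorname{dist}(Y',\partial Y)$. For small $r>0$, compare $v_n(y)$ with the mean of $u_n$ at radius $\max\{r,\rho_n(y)\}$. This gives
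$$\|v_n-\ell_\xi\|_{L^\infty(Y')}\le\Lambda r+|B_r|^{-1}\|u_n-\ell_\xi\|_{L^1(Y)}.$$
Let $n\to\infty$ and then $r\to0$. ∎

## 4. The lower bound

For $t\in\mathcal T$ and $\xi\in D$ define
$$f_t(\xi)=\inf_{r>0}\ \sup\{m_t(\zeta):\zeta\in D_0,\ |\zeta-\xi|<r\}.$$
This function is upper semicontinuous on $D$. By (2.1) and the continuity of $\bar V$ on $D$,
$$0\le f_t\le\beta(2\mathbb Ea+\bar V).\tag{4.1}$$
Put
$$W_*(\xi)=\limsup_{\mathcal T\ni t\uparrow1}f_t(t\xi)\ \text{ if }\bar V(\xi)<\infty,\qquad W_*(\xi)=\infty\ \text{ otherwise}.$$
We prove $\Gamma$-convergence with the density $W_*$ and identify it at the end of Section 5.

Let $u_\varepsilon\to u$ in $L^1(\Omega)$. We may assume that $I_\varepsilon(u_\varepsilon)$ has a finite limit and that $W_\varepsilon(\nabla u_\varepsilon)dx$ converges weakly-$*$ to a measure $\mu$ on $\Omega$. Superlinearity gives $u\in W^{1,1}(\Omega)$, with zero trace if the $u_\varepsilon$ have zero trace. By (E3), $\bar V(\nabla u)<\infty$ a.e. It suffices to prove, for a.e. $x_0$, that
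$$\theta:=\frac{d\mu}{dx}(x_0)\ge W_*(\xi),\qquad\text{where }\xi=\nabla u(x_0).$$

**Blow-up.** For a.e. $x_0$, as $r\to0$, we have $(u(x_0+r\,\cdot)-u(x_0))/r\to\ell_\xi$ in $L^1(Y)$ and $r^{-d}\mu(x_0+r\,\cdot)\rightharpoonup\theta\,dy$ locally. Take $r_n\to0$, and then take $\varepsilon_n\to0$ sufficiently fast. Set
$$u_n(y)=\frac{u_{\varepsilon_n}(x_0+r_ny)-u(x_0)}{r_n},\qquad w_n^\zeta(y)=\frac{w^\zeta_{\varepsilon_n}(x_0+r_ny)-\zeta x_0}{r_n}.$$
Let $W_n,V_n,a_n$ be $W_{\varepsilon_n},V_{\varepsilon_n},a_{\varepsilon_n}$ evaluated at $x_0+r_ny$. Only countably many conditions are involved, so we can arrange that:

- $u_n\to\ell_\xi$ in $L^1(Y)$, and $W_n(\nabla u_n)dy\rightharpoonup\theta\,dy$ locally;
- (E1) and (E2) hold for the rescaled objects, the latter with $Q=Y$.

Fix $t\in\mathcal T$ and $\kappa>0$. Choose cubes $Y_1\Subset Y_2\Subset Y$ with $|Y\setminus Y_1|\le\kappa$, and $\varphi\in C_c^\infty(Y_2;[0,1])$ equal to $1$ near $\overline{Y_1}$. Let $\zeta\in D_0$ be so close to $t\xi\in D$ that
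$$\|\nabla\varphi\|_\infty\|\ell_{t\xi}-\ell_\zeta\|_{L^\infty(Y)}<(1-t)r_0.\tag{4.2}$$

**Case (B).** Apply Lemma 3 to $z_n=|u_n-\ell_\xi|+|w_n^\zeta-\ell_\zeta|$, and put $\varphi_n=\varphi\circ\Theta_n$. For large $n$, $\varphi_n$ has compact support in $Y$ and equals $1$ on $Y_1$. We test (E2) with
$$t\big(\varphi_n\,tu_n+(1-\varphi_n)w_n^\zeta\big).$$
By Lemma 3 and (4.2), the term $e=(tu_n-w_n^\zeta)\otimes\nabla\varphi_n$ satisfies $\|e\|_\infty<(1-t)r_0$ for large $n$. Using (1.3) on $Y_1$ and (2.1) on $Y\setminus Y_1$, we get
$$m_t(\zeta)\le\theta+\Delta(t^2)(\mathbb Ea+\theta)+\beta\kappa\big(3\mathbb Ea+\theta+\bar V(\zeta)\big).$$
Let $\zeta\to t\xi$, then $\kappa\to0$, then $t\uparrow1$. This gives $W_*(\xi)\le\theta$.

**Case (A).** Pass to the subsequence of Theorem 4, which does not depend on $t$, $R$ or $Y_2$. For $R\in\mathbb N$, take $v_n$ and $E_n$ on $Y'=Y_2$. We test (E2) with
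$$t\big(\varphi\,tv_n+(1-\varphi)\ell_\zeta\big).$$
By uniform convergence and (4.2), inequality (2.1) applies for large $n$. The energy density of the test function is at most:

- $W_n(\nabla u_n)+\Delta_R(\cdot,t^2)$ on $Y_1\cap E_n$;
- $\beta\big(2a+G(t\nabla v_n)+(1-\varphi)G(\zeta)\big)$ on $Y_2\setminus E_n$;
- $\beta(3a+R+G(\zeta))$ on the remaining set, which lies in $Y\setminus Y_1$.

Therefore
$$m_t(\zeta)\le\theta+\mathbb E\Delta_R(\cdot,t^2)+2a\beta\,T(R)+\beta\kappa\big(3a+R+G(\zeta)\big).$$
Since $\Delta_R\le\beta(2a+R)$, dominated convergence and (1.2) give $\mathbb E\Delta_R(\cdot,t^2)\to0$ as $t\uparrow1$. Let $\zeta\to t\xi$, $\kappa\to0$, $t\uparrow1$ and $R\to\infty$, in this order. Again $W_*(\xi)\le\theta$. ∎

## 5. The upper bound and the end of the proof of Theorem 1

Let $I^+$ be the $\Gamma$-upper limit of $I_\varepsilon$. It is lsc in $L^1$. In the version with zero boundary values, $I^+$ is the upper limit of the restricted functionals.

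### Step 1: $C^1$ maps

*Let $u$ be $C^1$ near $\overline\Omega$, with $\nabla u(\overline\Omega)\subset D$. We claim that*
$$I^+(tu)\le\int_\Omega f_t(\nabla u)\qquad\text{for }t\in\mathcal T.\tag{5.1}$$

Fix $\kappa\in(0,\frac12)$ and a grid of cubes $Q_i$ of small side $h$ and centres $x_i$. Let $Q_i^\pm$ be the concentric cubes of side $(1\pm\kappa)h$. Take a partition of unity $\varphi_i\in C_c^\infty(Q_i^+)$ with $\varphi_i=1$ near $\overline{Q_i^-}$ and $|\nabla\varphi_i|\le C/(\kappa h)$. We only consider the finitely many $i$ for which $Q_i^+$ meets $\Omega$, and we call $i$ *interior* if $Q_i^+\subset\Omega$.

Choose $\zeta_i\in D_0$ with
$$|\zeta_i-\nabla u(x_i)|<h,\qquad m_t(\zeta_i)\le f_t(\nabla u(x_i))+h.$$
For small $h$, these matrices lie in a fixed compact subset of $D$. Put
$$l_i(x)=u(x_i)+\zeta_i(x-x_i),\qquad w_{i,\varepsilon}=w_\varepsilon^{\zeta_i}+u(x_i)-\zeta_ix_i.$$
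Then $w_{i,\varepsilon}\to l_i$ in $L^1_{\rm loc}$, and $\max_i\|l_i-u\|_{L^\infty(Q_i^+)}=o(h)$.

Apply Lemma 3 on a large cube to $z_\varepsilon=\sum_i|w_{i,\varepsilon}-l_i|$, which is zero in case (A). For small $\varepsilon$, the functions $\varphi_{i,\varepsilon}=\varphi_i\circ\Theta_\varepsilon$ form a partition of unity on $\Omega$, have compact support in $Q_i^+$, and equal $1$ on $Q_i^-$. The map $w_\varepsilon=\sum_i\varphi_{i,\varepsilon}w_{i,\varepsilon}$ satisfies
$$\nabla w_\varepsilon=\sum_i\varphi_{i,\varepsilon}\nabla w_{i,\varepsilon}+e_\varepsilon,\qquad e_\varepsilon=\sum_i(w_{i,\varepsilon}-u)\otimes\nabla\varphi_{i,\varepsilon}.$$
By Lemma 3, $\limsup_\varepsilon\|e_\varepsilon\|_\infty\le o(h)/(\kappa h)$. This is less than $(1-t)r_0$ for small $h$.

On each interior $Q_i^-$, let $u_\varepsilon$ be an almost minimizer in (E2) with boundary values $tw_{i,\varepsilon}$. On the remaining set $S\subset\Omega$, let $u_\varepsilon=tw_\varepsilon$. By (E1), (E2) and (2.1),
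$$\limsup_\varepsilon I_\varepsilon(u_\varepsilon)\le\sum_{i\ \rm interior}|Q_i^-|\,m_t(\zeta_i)+C|S|,\tag{5.2}$$
where $C$ is independent of $h$ and $\kappa$. Also $\limsup_{h\to0}|S|\le d\kappa|\Omega|$.

The energies control the $L^1$ norms of the gradients. So Poincaré's inequality on the cubes $Q_i^-$ gives $\limsup_\varepsilon\|u_\varepsilon-tu\|_{L^1}\le Ch$. The function $f_t(\nabla u)$ is bounded and upper semicontinuous, so the upper limit of its Riemann sums is at most its integral. Letting $h\to0$ with a diagonal argument, and then $\kappa\to0$, proves (5.1).

If $u$ vanishes near $\partial\Omega$, take $w_{i,\varepsilon}=l_i=0$ for the non-interior indices. Then $u_\varepsilon\in W_0^{1,1}(\Omega)$.

For $u=\ell_\zeta$ with $\zeta\in D_0$ and no boundary condition, we may take every $\zeta_i=\zeta$. Then (5.2) gives
$$I^+(\ell_{t\zeta})\le|\Omega|\,m_t(\zeta).\tag{5.3}$$

### Step 2: maps with $\int_\Omega\bar V(\nabla u)<\infty$

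Extend $u$ and $A=\nabla u$ by zero. Since $\Omega$ is Lipschitz, it has a smooth transversal field. That is, there are $N\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ and $c_1>0$ such that, for small $h$,
$$B_{3c_1h}(x+hN(x))\subset\Omega\quad(x\in\overline\Omega),\qquad B_{3c_1h}(x-hN(x))\cap\Omega=\emptyset\quad(x\in\partial\Omega).$$
Put $c_2=c_1+\|N\|_\infty$ and $z_h(x)=h\,(|A|)_{x,c_2h}$. By Hölder's inequality, $z_h(x)\le b_h^i(x_i)$, where
$$b_h^i(s)=h^{1/2}+C\Big(\frac1h\int_{\{|y_i-s|<c_2h\}}|A|^{d-1}1_{\{|A|>h^{-1/2}\}}\,dy\Big)^{1/(d-1)}.$$
These functions are continuous. Since $A\in L^{d-1}$, Fubini's theorem shows that they tend to $0$ in $L^{d-1}_{\rm loc}(\mathbb R)$. Lemma 3 therefore provides $C^1$ maps $\Theta_h$ on a cube containing $\overline\Omega$.

Let $\eta_h$ be a standard mollifier supported in $B_{c_1h}$, and set
$$X_h(x)=x+hN(\Theta_h(x)),\qquad u_h=(u*\eta_h)\circ X_h,\qquad P_h=(A*\eta_h)\circ X_h.$$
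Then $u_h$ is $C^1$. For small $h$, on $\overline\Omega$,
$$|\nabla u_h-P_h|\le Cz_h|\nabla\Theta_h|\to0\quad\text{uniformly}.$$
By Jensen's inequality, $\bar V(P_h(x))\le g_h(x):=C(\bar V(A))_{x,c_2h}<\infty$, and $g_h$ converges in $L^1(\Omega)$. As in (2.1), for small $h$ we obtain
$$t\nabla u_h(\overline\Omega)\subset D,\qquad\bar V(t\nabla u_h)\le\mathbb Ea+g_h.\tag{5.4}$$

At Lebesgue points, $u_h\to u$ and $\nabla u_h\to\nabla u$. The bound $|u_h(x)|\le C(|u|)_{x,c_2h}$ then gives $u_h\to u$ in $L^1(\Omega)$. If $u\in W_0^{1,1}(\Omega)$, we use $-N$ in place of $N$. The same conclusions hold, and $u_h$ vanishes near $\partial\Omega$.

Apply (5.1) to $tu_h$. Using (4.1), (5.4), the upper semicontinuity of $f_t$ and Fatou's lemma,
$$I^+(t^2u)\le\limsup_{h\to0}\int_\Omega f_t(t\nabla u_h)\le\int_\Omega f_t(t\nabla u).$$
The last integrand is at most $\beta(3\mathbb Ea+\bar V(\nabla u))$. Letting $t\uparrow1$ and using Fatou's lemma again,
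$$I^+(u)\le\int_\Omega W_*(\nabla u).\tag{5.5}$$

For affine maps, (5.5) and (E3) give $\bar V\le W_*$. Hence (5.5) also holds, trivially, when $\int_\Omega\bar V(\nabla u)=\infty$. Together with Section 4, this proves $\Gamma$-convergence with density $W_*$, with or without zero boundary values.

### Step 3: the formula

Evaluating the $\Gamma$-limit on affine maps shows that $W_*$ is lsc and does not depend on the choice of $D_0$ and $\mathcal T$.

Let $\bar V(\xi)<\infty$ and let $t_k\uparrow1$ be arbitrary. Choose $\mathcal T=\{t_k\}$, and choose $D_0$ to contain every $t_k\xi$. By (5.3),
$$W_*(t_k^2\xi)\le m_{t_k}(t_k\xi)\le f_{t_k}(t_k\xi).$$
The lower limit of the left side is at least $W_*(\xi)$, and the upper limit of the right side equals $W_*(\xi)$. So $\lim_{t\uparrow1}m_t(t\xi)$ exists, and $W_*=W_{\rm hom}$.

In case (A), $m_t(t\xi)=\mathcal HW(t^2\xi)$. If $G(\xi)=\infty$, Jensen's inequality and lower semicontinuity give $\mathcal HW(t\xi)\ge G(t\xi)\to\infty$. This proves the formula in case (A).

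### Step 4: condition (1.5)

Condition (1.1) was used only in Theorem 4 and in Step 2. Assume (1.5) instead.

In the proof of Theorem 4, take
$$g_n=(1+|\nabla u_n|+G(\nabla u_n))1_Y,\quad F_n=\{\mathcal Mg_n\le K\},\quad\rho_n=\delta\operatorname{dist}(\cdot,F_n),$$
and $\Lambda=(1+1/\delta)^dK$. Require in addition that $4\delta<(1-t)\min\{r_0,c\}$. Then (3.1) holds and $|F_n^c|\le C/K$.

Off $F_n$, formula (3.5) splits into three terms:

- the mean of $1_{\{g_n\le M\}}\nabla u_n$;
- the mean of $1_{\{g_n\le M\}}\nabla u_n\,(z\otimes\nabla\rho_n)$;
- a term of norm at most $2\delta$, coming from $\{g_n>M\}$.

Use convexity with the weights $t,\frac{1-t}2,\frac{1-t}2$, and apply (1.5) to the second term. This gives (3.6) up to a constant factor independent of $t$. The rest of the proof is unchanged.

In Step 2, take $\Theta_h=\mathrm{id}$. Then
$$t\nabla u_h=tP_h+\tfrac{1-t}2P_hE_h+\tfrac{1-t}2\cdot0,\qquad E_h=\tfrac{2th}{1-t}\nabla N\to0\ \text{ uniformly}.$$
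So (1.5) gives (5.4) with the bound $C(1+g_h)$, which suffices. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Let $n=d-1\ge2$. Write $x=(s,y)\in\mathbb R\times\mathbb R^n$ and $u=(v,U)\in\mathbb R\times\mathbb R^n$. We construct an integrand, depending on a parameter $K$, for which the maps $(\pm s,0)$ have limit energy bounded independently of $K$, while the map $(|s|,0)$ does not.

### The integrand

For $y$ in the period cell $[-\frac12,\frac12)^n$, put $r=|y|$, $e=y/r$ and $\lambda=\log(1/r)$. Let $r_1<\frac18$ be small, to be fixed below. Choose a smooth function $\chi(r)$ with
$$0\le\chi\le K,\qquad\chi=K\text{ near }0,\qquad\chi=0\text{ for }r\ge r_1,\qquad|r\chi'|\le4K.$$
For $0<r<\frac14$ define the following linear forms in $\nabla u$, all with bounded coefficients:
$$P=e\cdot(\nabla_yU)e,\qquad T=\frac{\operatorname{div}_yU-P}{n-1},$$
$$L_1=P-\frac{T+\chi'\,\partial_sv}\lambda,\qquad L_2=e\cdot\nabla_yv+T.$$
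Set $L_1=L_2=0$ elsewhere in the cell, and extend periodically. With $\Psi(z)=\exp(\exp z^2)$, let
$$V(x,\nabla u)=|\nabla u|^n+\Psi(\partial_sv)+|L_1|^d+|L_2|^d.$$
This integrand is convex and periodic, and it satisfies the stated bounds. Write $I_\varepsilon(u)=\int_\Omega V(x/\varepsilon,\nabla u)$. From here on, $C,C_0,C_1$ depend only on $d$.

### The affine maps

Define periodic functions, vanishing for $r\ge r_1$, by
$$h(y)=\int_r^{r_1}\frac{\chi(\varrho)}{\varrho\,\lambda(\varrho)}\,d\varrho,\qquad H(y)=\frac{\chi(r)}{\lambda(r)}\,e.$$
Their gradients are bounded by $CK/(r\lambda)$. Since $n\ge2$, we can fix $r_1$ so small that
$$\int_{\rm cell}|\nabla(h,H)|^n\le CK^n\int_0^{r_1}\frac{dr}{r\lambda^n}\le1.$$
For the map $(s+h,H)$ we have
$$P=\frac{\chi'}\lambda+\frac{\chi}{r\lambda^2},\qquad T=\frac{\chi}{r\lambda}=-e\cdot\nabla h,$$
so $L_1=L_2=0$. Hence the maps $u_\varepsilon^\pm=\pm\big(s+\varepsilon h(y/\varepsilon),\,\varepsilon H(y/\varepsilon)\big)$ satisfy
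$$u_\varepsilon^\pm\to(\pm s,0)\ \text{ in }L^1,\qquad\limsup_\varepsilon I_\varepsilon(u_\varepsilon^\pm)\le C_0.\tag{6.1}$$

### The map $(|s|,0)$

*Claim: if $u_\varepsilon\to(|s|,0)$ in $L^1$ and $I_\varepsilon(u_\varepsilon)\le B$ along some sequence $\varepsilon\to0$, then $K\le C_1(1+B)$.*

Fix an odd function $\sigma\in C_c^\infty(-1,1)$ with $\int\sigma(s)\operatorname{sign}(s)\,ds=1$. Fix $\varepsilon$ and write $u_\varepsilon=(v,U)$. The coefficients of $P,T,L_1,L_2$ and the vector $e$ are now evaluated at $y/\varepsilon$. For a function $Z$ on $\Omega$ and $0<r<\frac14$, put
$$\langle Z\rangle(r)=\varepsilon^n\sum_j\int_{-1}^1\int_{S^{n-1}}\sigma(s)\,Z\big(s,\varepsilon(j+re)\big)\,de\,ds.$$
Here $de$ is the normalized surface measure, and the sum runs over those $j\in\mathbb Z^n$ with $\varepsilon(j+[-\frac12,\frac12]^n)\subset(0,1)^n$. By Jensen's inequality,
$$\int_0^{1/4}|\langle Z\rangle|^q\,r^{n-1}dr\le C\int_\Omega|Z|^q\qquad(q=n,d).\tag{6.2}$$
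The function $\lambda^{d/n}r^{-(n-1)/n}$ is integrable near $0$. So Hölder's inequality and (6.2) give
$$\int_0^{1/4}\lambda\big(|\langle L_1\rangle|+|\langle L_2\rangle|\big)\,dr\le CB^{1/d}.\tag{6.3}$$

The functions $\alpha=\varepsilon^{-1}\langle U\cdot e\rangle$ and $\gamma=\varepsilon^{-1}\langle v\rangle$ are locally absolutely continuous on $(0,\frac14)$. Differentiation and the divergence theorem give
$$\alpha'=\langle P\rangle,\qquad\alpha/r=\langle T\rangle,\qquad\gamma'=\langle e\cdot\nabla_yv\rangle.$$
Consequently
$$(\lambda\alpha)'=\lambda\langle L_1\rangle+\chi'\langle\partial_sv\rangle,\qquad\gamma'=-\frac\alpha r+\langle L_2\rangle.\tag{6.4}$$
Since $\chi'=0$ near $0$, (6.3) shows that $\lambda\alpha$ has a finite limit $z$ as $r\to0$. The second equation in (6.4) then gives
$$\gamma(r)=(z+o(1))\log\lambda(r)\qquad(r\to0).\tag{6.5}$$

We show that $z=0$. Let $M(r)$ be the mean of $|\partial_sv|$ over the cylinders that appear in $\langle\cdot\rangle(r)$. Because $\int\sigma=0$, an integration by parts in $s$ gives $|\gamma(r)|\le C\varepsilon^{-1}M(r)$. By Jensen's inequality,
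$$\int_0^{1/4}\Psi(M(r))\,r^{n-1}dr<\infty.$$
Hence $\Psi(M(r))\le r^{-n}$ along some sequence $r\to0$. Along this sequence $M(r)\le(\log(n\lambda(r)))^{1/2}$, which is compatible with (6.5) only if $z=0$.

Integrating the first equation in (6.4) from $0$, we now obtain, for a.e. $r\in(\frac18,\frac14)$,
$$\int_0^{r_1}\chi'\langle\partial_sv\rangle=r\lambda(r)\langle T\rangle(r)-\int_0^r\lambda\langle L_1\rangle.$$
Average over these $r$, and use (6.2), (6.3) and $|T|\le C|\nabla u_\varepsilon|$. This gives
$$\Big|\int_0^{r_1}\chi'\langle\partial_sv\rangle\Big|\le C(B^{1/n}+B^{1/d})\le C_1(1+B).\tag{6.6}$$

Let $w$ be the periodic extension of $\chi'(r)/(|S^{n-1}|r^{n-1})$. It is bounded and has mean $-K$. After an integration by parts in $s$, the integral in (6.6) equals
$$-\int\sigma'(s)\,v(s,y)\,w(y/\varepsilon)\,ds\,dy,$$
taken over the union of the cells used above. As $\varepsilon\to0$, these cells exhaust $\Omega$, $v\to|s|$ strongly in $L^1$, and $w(\cdot/\varepsilon)\to-K$ weakly-$*$ in $L^\infty$. The integral therefore tends to $K\int\sigma'(s)|s|\,ds=-K$. This proves the claim.

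### Conclusion

Choose $K>C_1(2+2C_0)$. Suppose that along some sequence $I_\varepsilon$ $\Gamma$-converges to $I(u)=\int_\Omega f(x,u,\nabla u)$ with $f\ge0$. The map $(|s|,0)$ agrees with one of the maps $(\pm s,0)$ on each half of $\Omega$. So (6.1) gives
$$I(|s|,0)\le I(s,0)+I(-s,0)\le2C_0.$$
A recovery sequence for $(|s|,0)$ then contradicts the claim with $B=2C_0+1$. ∎
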